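\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\setlist[enumerate]{label=(\alph*),itemsep=0.2em}

\title{Are Revealed Preferences Enough\\ When the Principal Looks Ahead?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An AI that learns from a principal's decisions has to work out what the principal wants, what it believes and how patient it is. Decisions can fail to reveal even the first of these when the state is observed, or when it is hidden but the principal decides only once. We show that they reveal all three when the state is hidden and the principal looks ahead. Let there be at least three states, each relevant to the principal, and let the evidence be generic. Then the decisions near a single switch to or from an action that continues the task, together with one demonstration of each action that ends it, determine the principal's prior, its discount factor, and the payoffs and perceived dynamics of every action it uses, up to transformations that affect no choice. An AI that reproduces these decisions ranks all plans built from those actions as the principal does, however much better its evidence becomes. For an open and dense set of principals, identification stays exact in nearby environments with finitely many signals, and $n$ demonstrations leave an expected loss of $O(1/n)$.

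\bigskip
\noindent\textit{Keywords:} alignment, revealed preference, inverse reinforcement learning, partial observability, dynamic discrete choice, identification.
\end{abstract}

\section{Introduction}

An AI agent seldom makes one decision and stops. It runs a test, reads the result, attempts a repair and decides whether to try again. The people who demonstrate such tasks work in the same way, choosing each step for what it will let them learn and do next. The hope behind inverse reinforcement learning \citep{russell1998} is that these choices show what a person wants, and show it well enough for a better informed AI to act on that person's behalf.

The known results are discouraging. When the state of the world is observed, many rewards make the same policy optimal \citep{ngrussell}, and choices do not separate payoffs from patience \citep{rust,magnac}. When the state is hidden, a principal's choices at different beliefs say more, but \citet{gansholden} show that they can still say too little. They study a principal that decides once. A cautious option can divide its actions into blocks, and its decisions at every belief then leave the stakes in each block free to be rescaled. An AI with the wrong scales can gather the wrong evidence, and an improvement in its evidence can harm the principal. Their remedies draw on other records, such as choices between options that the principal would never take.

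One of these settings has no hidden state, and the other has no future. We ask what decisions reveal when both are present. We also drop the assumption that the designer knows the principal's beliefs. The designer knows how evidence is generated, sees the evidence that the principal had and the action that it took, and knows nothing of its payoffs, its discount factor, its prior or its view of how actions change the world.

With generic evidence, decisions reveal all of these, to the full extent that they matter for choice. Very few of the decisions are needed. It is enough to watch the principal in an arbitrarily small set of cases within which it switches between two actions, provided that one of the two keeps the task going. The reason is that the worth of continuing is an average of the principal's values at all the beliefs to which continuing could lead. The boundary at which it switches therefore depends on its stakes in every later choice. We show that the boundary's shape determines those stakes, including the stakes of choices that the designer never sees.

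\subsection{An example}\label{sec:example}

We add one option to a problem of \citet{gansholden}. A question has three candidate answers, and $x_i$ is the probability that answer $i$ is correct. Giving answer $i$ pays $k_i>0$ if it is correct and $-3k_i$ otherwise, and declining to answer pays zero. A principal that must decide now gives answer $i$ when $x_i>3/4$ and declines when no answer is that likely. It does so whatever the stakes $k_i$ are, so its decisions do not show which answer is most worth getting right.

Now let the principal consult a source that says whether the third answer is correct. Consulting costs $1/10$ and takes one period, and the discount factor is $\gamma$. A second consultation is useless, so the value of consulting is
\[
-\tfrac1{10}+\gamma\bigl[k_3x_3+k_1(x_1-3x_2)^++k_2(x_2-3x_1)^+\bigr].
\]
The last two terms are the gains from giving the first or the second answer once the third has been ruled out. Suppose that $\gamma=1/2$ and that every $k_i$ is one. The boundary between consulting and declining then has three segments. The middle one lies on the line $x_3=1/5$, and the outer ones lie on $x_2=1/5$ and $x_1=1/5$.

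The bends carry the missing information. Let $v$ be the vector of coefficients of the value of consulting on the middle segment. On the outer segments the coefficients are $v+\gamma k_1(1,-3,0)$ and $v+\gamma k_2(-3,1,0)$. Each bend measures one of the stakes against the same vector $v$, so together they reveal $k_1/k_2$. An objective that doubles $k_1$, for instance, values consulting at $0.015$ at the belief $(0.70,0.21,0.09)$, where the principal values it at $-0.02$ and declines. The stakes of two answers have been compared using only cases in which the principal gives neither.

Patience shows up as well. The boundary between consulting and giving the first answer is the line $4x_1-3=-1/10+\gamma(1-4x_2)$, along which $x_1$ falls with $x_2$ at the rate $\gamma$.

\subsection{Results}

In the example, each stake can be read from a bend of its own. In general the principal may act and learn indefinitely, its boundaries need have no corners, and every parameter affects every part of them. A rival explanation of its decisions might offset wrong payoffs with a wrong prior, wrong dynamics or wrong behavior in cases that were not recorded.

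Theorem~\ref{thm:main} shows that no such explanation exists. It concerns partially observed Markov decision problems with at least three states and invertible transition matrices. After an arbitrarily small random perturbation of the evidence, the following is true with probability one, for all principals at once. If every state matters to a principal, then its decisions near one switch involving a continuing action determine its discount factor, its prior, and the payoffs and transitions of all the actions that it ever takes. What remains open is the unit of payoffs, potential shaping, the names of terminal actions that were never seen, and a reweighting of states that disappears when the dynamics are irreducible.

The proof compares the ways in which two explanations would respond to a rare additional test. If both produce the same boundary in a generic environment, a count of dimensions shows that their responses must agree up to a finite-dimensional error. The response at a belief contains a copy of the whole value function, shifted by that belief. A convolution argument forces the shifts to agree, which identifies the dynamics. Analytic continuation along translates of the boundary then spreads the agreement from a neighborhood of the switch to all beliefs.

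Theorem~\ref{thm:finite} shows that identification does not depend on infinitely rich evidence or infinitely many records. For an open and dense set of principals, it is exact in every nearby environment, including those with finitely many signals, and $n$ random demonstrations determine all parameters to within $O(1/n)$. Proposition~\ref{prop:capability} draws the consequence for alignment. An AI that matches the decisions stays aligned under every improvement in its evidence, and one fitted to $n$ demonstrations loses $O(1/n)$, with a constant that does not depend on its capability.

\subsection{Related literature}

The closest papers concern a single decision under uncertainty. \citet{gansholden} characterize what such decisions reveal for any number of actions. \citet{laidlaw} show that uncertainty makes the loss function of a binary decision learnable at the rate $1/n$, and they leave sequential decisions to future work. We treat sequential decisions, and we identify beliefs and patience together with payoffs.

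With an observed state, identification is restored by extra structure, such as exclusion restrictions \citep{abbring} or logit choices under several environments or discount factors \citep{cao}. \citet{rawatrust} survey this work. With a hidden state, \citet{choikim} give algorithms for inferring rewards, \citet{kwon} estimate rewards jointly with an agent's internal model, and \citet{pattanayak} obtain set-valued estimates of stopping costs from several environments. \citet{chang} prove identification in a partially observed model with payoff shocks, taking as known the distribution of the shocks, the discount factor and the payoffs of a reference action. We use one environment, no shocks and no restrictions on payoffs.

A recent literature recovers an agent's model of the world from its behavior under many known goals \citep{richens,cifuentes}. \citet{batra} shows that, with an observed state, the optimal actions for all state--action rewards together need not determine the transitions. Here a single unknown goal suffices. The last step in separating beliefs from payoffs is the eigenvector argument of \citet{ross}, and \citet{lu} achieves a separation in static problems by varying the source of information. We assume that the principal optimizes, and without some such assumption behavior does not identify preferences at all \citep{armstrong}.

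Our notion of genericity is modeled on prevalence \citep{hunt,andersonzame}, and the count of dimensions in Lemma~\ref{lem:generic} follows the method of embedding theorems for dynamical systems \citep{sauer}. The work lies in finding the pairs of explanations that the count fails to separate.

\section{Model}\label{sec:model}

There are $d\geq3$ hidden states and a finite set $A$ of actions. An action is either \emph{terminal}, so that it ends the task, or \emph{continuing}. At least one action is continuing, and there need be no terminal ones. A \emph{type} $\tau$ consists of a prior $\mu$ with full support, a discount factor $\gamma\in(0,1)$, a vector $r_a\in\R^d$ of payoffs by state for each action, and an invertible stochastic matrix $P_a$ of transition probabilities for each continuing action. The prior and the transitions are the type's own beliefs and need not be correct. The case $P_a=I$ is that of inquiry into a fixed fact. We write $B_a=\gamma P_a$ for a continuing action and $B_a=0$ for a terminal one. The principal has one type, and the designer installs another in the AI.

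Let $C=(0,\infty)^d$, let $|x|=\sum_i|x_i|$, and let $\Delta=\{x\in C:|x|=1\}$. Beliefs are row vectors, which we leave unnormalized when convenient. We write $x\circ y$ and $x/y$ for the coordinatewise product and quotient, and $D_t$ for the diagonal matrix with diagonal $t$.

\paragraph{Evidence.} After a continuing action $a$, the state moves and the principal sees a signal about the new state, drawn from an experiment $E_a$. The list $\cE=(E_a)$ is the \emph{environment}, which the principal and the designer both know. We describe an experiment by its vector $L\geq0$ of likelihoods in the $d$ states relative to a reference distribution of the signal, under which $\E L=\one$. It acts on functions that are homogeneous of degree one by $(E\varphi)(x)=\E\,\varphi(x\circ L)$. A type's \emph{value function} $W$ and action values $Q_a$ are the homogeneous functions on $[0,\infty)^d$, bounded on the simplex, that solve
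\begin{equation}\label{eq:bellman}
W(x)=\max_{a\in A}Q_a(x),\qquad Q_a(x)=x\cdot r_a+(E_aW)(xB_a),
\end{equation}
where the last term is zero for a terminal action. An action is optimal at $x$ if it attains the maximum, and the type \emph{takes} it there if no other action does. Let $A^*$ be the set of actions that the principal takes at some $x\in C$.

\paragraph{Records.} A \emph{case} is the evidence in hand when a task begins, summarized by its normalized vector of likelihoods $\ell\in\Delta$. A type with prior $\mu$ holds the belief $\mu\circ\ell$ in that case. The designer records the principal's first decision in each case of an open set $X\subseteq\Delta$. A type is \emph{aligned on $X$} if, in each case of $X$, all of its optimal actions are optimal for the principal. Records made at known beliefs correspond to giving every type the uniform prior. We say that $X$ \emph{contains a switch} if, within one connected component of $X$, the principal takes a continuing action in one case and a different action in another.

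\paragraph{Generic evidence.} For each continuing action, fix any experiment $\bar E_a$ with $L\in C$ almost surely, so that its signals rule out no state. Fix $\sigma>0$ and $\varepsilon\in(0,1)$, both as small as desired. Let $G$ be the Gaussian experiment whose signal in state $i$ is $\sigma e_i$ plus standard normal noise in $\R^d$, where $e_i$ is the $i$th unit vector. Let the \emph{tests} $T_1,T_2,\dots$ be the experiments with at most three signals and positive rational probabilities. Given numbers $\theta_{aj}\in[0,1]$, define
\[
E^\theta_a=\bar E_a+\sum_{j\geq1}\varepsilon2^{-j}\theta_{aj}\,(T_j-\bar E_a).
\]
This experiment runs test $j$ with probability $\varepsilon2^{-j}\theta_{aj}$, runs $\bar E_a$ otherwise, and reports which it ran. In the environment $\cE^\theta$, action $a$ yields the signal of $E^\theta_a$ and a conditionally independent signal of $G$, so that its experiment is $GE^\theta_a$. ``Almost every $\theta$'' refers to independent uniform draws of the $\theta_{aj}$.

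\section{What one switch reveals}\label{sec:main}

\subsection{Equivalent types}

Three changes to a type leave its behavior intact. Payoffs can be multiplied by a positive number. A potential $\beta$ can be credited on entering a state and charged to the action that led there \citep{ng1999}. And a state can be made more likely while its payoffs are made smaller in proportion, provided that the transitions allow this to be done consistently. Accordingly, a type $\tau'$ is \emph{equivalent} to $\tau$ on a set of actions if $\gamma'=\gamma$ and there are $\lambda>0$, $\beta\in\R^d$ and $t\in C$ such that, for every action $a$ in the set,
\begin{equation}\label{eq:equiv}
\mu'=\mu\circ t,\qquad D_tB'_a=B_aD_t,\qquad t\circ r'_a=\lambda r_a+\beta-B_a\beta .
\end{equation}
For a continuing action, the middle equation requires $P_at=t$.

We place one assumption on the principal and none on the type that is fitted to it.

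\begin{assumption}\label{ass}
(i) Distinct terminal actions have distinct payoff vectors. (ii) Every state matters: for each $i$, the principal takes different actions at two points of $C$ that differ only in coordinate $i$.
\end{assumption}

\subsection{The identification}

\begin{theorem}\label{thm:main}
For almost every $\theta$, the environment $\cE^\theta$ has the following property. Let the principal have any type $\tau$ that satisfies Assumption~\ref{ass}, let $X$ be any open set of cases that contains a switch, and let $\tau'$ be any type that is aligned on $X$.
\begin{enumerate}
\item After a renaming of the terminal actions that the principal does not take in $X$, the type $\tau'$ is equivalent to $\tau$ on $A^*$.
\item Suppose also that $\mu'=\mu$, or that only constant vectors $t$ satisfy $P_at=t$ for every continuing $a\in A^*$, as is so when one of these matrices is irreducible. Then, after the same renaming,
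\[
\mu'=\mu,\qquad\gamma'=\gamma,\qquad B'_a=B_a,\qquad r'_a=\lambda r_a+\beta-B_a\beta\qquad\text{for all }a\in A^*.
\]
\end{enumerate}
\end{theorem}

\noindent Theorem~\ref{thm:main} says that a forward-looking principal's payoffs have a single scale. This is so however many blocks its terminal actions would form in a one-time decision. The conclusion covers all of $A^*$, although only two actions need appear in the record. Even a terminal action that is never seen has its payoffs determined. The record lacks only its name, which one demonstration supplies.

The order of the quantifiers matters. The null set of environments is fixed before the principal is chosen, so there is no exceptional set of payoffs. The theorem applies to principals with symmetric or additive payoffs and to principals whose payoffs were tuned to the environment.

Each hypothesis excludes a real failure. If all actions share one transition matrix and one experiment, continuation values cancel in \eqref{eq:bellman} and the blocks of \citet{gansholden} return, so some environments must be left out. The blocks can also return if the principal takes only terminal actions in $X$. With two states, a switch is one number and cannot determine several parameters. And a problem with three fixed states, in one of which every payoff is zero, is a problem with two states, which is why each state must matter.

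The theorem needs no model of noise. If recorded choices contain errors that the principal does not plan for, but the most frequent choices in each case are the optimal ones, then the frequencies reveal the decisions and the theorem applies.

\section{When finitely many decisions are enough}\label{sec:finite}

Theorem~\ref{thm:main} uses a continuum of signals and a continuum of cases. We now remove both. Two environments are \emph{within $\delta$} of each other if $|(E_a\varphi)(x)-(E'_a\varphi)(x)|\leq\delta$ for every continuing action $a$, every $x\in\Delta$ and every $\varphi$ that is a supremum of linear functions with coefficients in $[-1,1]$. Their experiments then have values within $\delta$ in every decision problem with payoffs in $[-1,1]$. Pooling signals with similar likelihoods shows that environments with finitely many signals are dense. So are the environments of Theorem~\ref{thm:main}, as $\bar E_a$, $\sigma$ and $\varepsilon$ vary.

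Fix $\theta$ and a connected open set $X$ of cases. A \emph{specification} is a twice continuously differentiable map $z\mapsto\tau(z)$ from an open set $Z\subseteq\R^N$ to types, with two properties. In $\cE^\theta$, each $\tau(z)$ satisfies Assumption~\ref{ass} and takes every action somewhere in $X$. And distinct parameters give types that are not equivalent on $A$. The first property is an open condition, and the second is a normalization. For example, a specification can leave the prior, the discount factor and all transition probabilities free and positive, set the payoffs of one action to zero, set one other payoff to $1$ or $-1$, and leave the remaining payoffs free.

\begin{theorem}\label{thm:finite}
For almost every $\theta$ and every specification, there is an open and dense set $Z_0\subseteq Z$ with the following property. Let the principal have type $\tau(z_0)$ with $z_0\in Z_0$, let $K\subseteq Z$ be a compact set that contains $z_0$, and let cases be drawn independently from a continuous positive density on $X$. There are $\delta>0$ and $c<\infty$ such that, in every environment within $\delta$ of $\cE^\theta$:
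\begin{enumerate}
\item The only $z\in K$ for which $\tau(z)$ is aligned on $X$ is $z_0$.
\item Record an optimal action of the principal in each of $n$ cases, and let $R_n$ be the largest value of $|z-z_0|$ among the $z\in K$ under which every recorded action is optimal. Then $\E R_n\leq c/n$.
\end{enumerate}
\end{theorem}

\noindent Theorem~\ref{thm:finite} says that exact identification survives a change in the environment. In particular, it holds in ordinary finite models, with finitely many states, actions and signals, that discretize $\cE^\theta$ finely enough. The rate is the one that \citet{laidlaw} obtain for a single threshold. Here it applies to payoffs, patience and beliefs together, and to every procedure that fits the records.

\section{Capability}\label{sec:capability}

A deployed AI may have sources of evidence that the principal never had. A \emph{plan} chooses at each date, as a function of past signals, an action and any experiment to observe after it. A capability is a set of available plans, and we put no restriction on this set. Starting from $x_0=\mu\circ\ell$, a plan gives a type the expected payoff $J/|x_0|$, where
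\begin{equation}\label{eq:plan}
J=\E\sum_{k\geq0}x_k\cdot r_{a_k},\qquad x_{k+1}=(x_kB_{a_k})\circ L_{k+1}.
\end{equation}
The expectation is under the reference distributions, so each $L_{k+1}$ has conditional mean $\one$.

\begin{proposition}\label{prop:capability}
\leavevmode
\begin{enumerate}
\item Types that are equivalent on $A^*$ rank all plans with actions in $A^*$ identically, in every case.
\item In the setting of Theorem~\ref{thm:finite}, let an AI of type $\tau(z)$, with $z\in K$, choose its best plan from any set of plans in any case. The principal loses at most $c'|z-z_0|$ relative to its own best plan in that set, where $c'$ depends on neither the set nor the case.
\end{enumerate}
\end{proposition}

\noindent With Theorem~\ref{thm:main}, part (a) says that an AI that matches one switch, and one demonstration of each terminal action, chooses evidence and acts on it as its principal would. Enlarging the set of plans then never lowers the principal's expected payoff, which is the harm that \citet{gansholden} find for one-time decisions. With Theorem~\ref{thm:finite}, part (b) says that after $n$ demonstrations the expected loss is $O(1/n)$, even if the capability is chosen after training to make the loss as large as possible.

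The guarantee concerns better evidence and is measured by the principal's own beliefs. It does not cover actions that the principal never takes, costs measured in an outside unit, or changes in the transitions, under which shaping is no longer harmless.

\section{Lessons for designers}

\paragraph{Record decisions to continue.} A record of final answers can lose the stakes that a record of when to keep working preserves. The informative cases are those in which the demonstrator is nearly indifferent about taking another step. No hypothetical question has to be put.

\paragraph{Fit beliefs along with payoffs.} A designer need not assume that the demonstrator has correct expectations or a conventional discount factor. Both can be estimated from the same decisions.

\paragraph{Distinguish new evidence from new actions.} An AI that gains evidence needs no further records. An AI that gains actions does.

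\section{Conclusion}

When a principal looks ahead in a world that it cannot fully see, its revealed preferences are generically all that an AI needs in order to act and inquire on its behalf. The shape of one decision boundary records the choices that would follow it.

Three limits should be stated plainly. Theorem~\ref{thm:main} does not say which environments are exceptional, so it does not settle any particular one, such as a purely Gaussian environment. The constants in Theorem~\ref{thm:finite} are not explicit, and we expect them to be large when the principal is nearly myopic or when some of its choices are rarely reached. And the principal is assumed to optimize and to read signals correctly. An explicit condition on the evidence, with a bound on the number of demonstrations, is the natural next step.

\appendix
\section{Proofs}

\paragraph{Notation.} Until the proof of Theorem~\ref{thm:finite}, the environment is $\cE^\theta$. Functions on $C$ are homogeneous of degree one unless stated otherwise, and the supremum norm and ``almost everywhere'' refer to their restrictions to $\Delta$. Where such a function vanishes, its gradient along $\Delta$ determines its gradient in $\R^d$ by Euler's identity, so we do not distinguish the two. Analytic means real-analytic. The letters $B$ and $B'$ without subscripts denote nonnegative invertible matrices, which map $C$ into $C$. Let $(\cL_a\varphi)(x)=(GE_a^\theta\varphi)(xB_a)$, with $\cL_a=0$ for a terminal action. This is a positive operator of norm at most $\gamma$, and $Q_a(x)=x\cdot r_a+(\cL_aW)(x)$.

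A \emph{surface} is a nonempty connected analytic submanifold of $\Delta$ of dimension $d-2\geq1$, and a \emph{piece} of it is a nonempty, connected, relatively open subset. An analytic function that vanishes on a piece vanishes on the whole surface. A surface is \emph{tame} if it lies in the zero set of a polynomial that is not identically zero on $\Delta$, or in a level set of $\sum_i\alpha_i\log(xB)_i$ for some $B$ and some $\alpha\neq0$ with $\sum_i\alpha_i=0$. A piece of a surface is tame only if the surface is.

\paragraph{Five facts.} \emph{Fact 1. If $\varphi$ is bounded and measurable, then $G\varphi$ is analytic on $C$, and each of its derivatives is bounded on compact sets by a multiple of $\|\varphi\|$. If $\varphi_k\to\varphi$ boundedly and almost everywhere, then $G\varphi_k\to G\varphi$ locally uniformly with all derivatives. The operator $G$ fixes linear functions, commutes with the experiments $T_j$ and $\bar E_a$, and is injective on bounded continuous functions.} In the coordinates $\log x$, the operator convolves a function of at most exponential growth with a Gaussian density. This gives the first two statements, and injectivity follows from the uniqueness of two-sided Laplace transforms. The rest follows from $\E L=\one$ and Fubini's theorem. In particular, every $Q_a$ is analytic on $C$.

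\emph{Fact 2. In every environment, $W$ and $Q_a$ are convex and $M$-Lipschitz, where $M=\max_{a,i}|r_a(i)|/(1-\gamma)$. For a twice continuously differentiable family $\tau(z)$, the payoff $J$ in \eqref{eq:plan} and its first two derivatives in $z$ are bounded on compact sets, uniformly over plans and cases.} The functions $W$ and $Q_a$ are suprema of payoffs of plans, which are linear in $x_0$ with coefficients in $[-M,M]$. The $k$th term of $J$ is a product of $k+2$ factors that depend on $z$. Differentiating at most twice, taking absolute values and integrating out $L_k,\dots,L_1$ in turn bounds it by a multiple of $(k+2)^2\gamma^{k-2}$.

\emph{Fact 3. If $\varphi$ is continuous on $[0,\infty)^d$ and $(T_j\varphi)(\one)$ is the same for all $j$, then $\varphi$ is linear.} For rational $u,v\in C$ with $\one-u-v\in C$, compare the test with probability vectors $u$, $v$ and $\one-u-v$ to the test that pools its first two signals. This gives $\varphi(u+v)=\varphi(u)+\varphi(v)$, which continuity and homogeneity extend to all $u$ and $v$.

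The next fact splits a value function into interactions among states. For a set $S$ of states, let $x_S$ be $x$ with the coordinates outside $S$ set to zero, and let
\[
W_S(x)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}W(x_{S'}),\qquad W^\circ(x)=W(x)-\sum_ix_iW(e_i)=\sum_{|S|\geq2}W_S(x).
\]
Call $S$ \emph{active} if $|S|\geq2$ and $W_S\not\equiv0$. For $y\in C$, let $g_S(y)$ be the geometric mean of $(y_i)_{i\in S}$, and let $p_S(y)=(\log y_i-\log g_S(y))_{i\in S}$, a point of the space $\R^S_0$ of vectors whose coordinates sum to zero. By homogeneity, $W_S(y)=g_S(y)\,w_S(p_S(y))$ for a continuous function $w_S$ on $\R_0^S$. For a finite signed measure $\nu$ on a bounded subset of $C$, let $\nu^S$ be the image of $g_S\,\nu$ under $-p_S$.

\emph{Fact 4. Let $|S|\geq2$ and $\Psi(\ell)=\int W^\circ(y\circ\ell)\,\nu(dy)$. Then $w_S$ is integrable and, for $\ell\in C$,}
\[
\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\Psi(\ell_{S'})=g_S(\ell)\,(w_S*\nu^S)(p_S(\ell)).
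\]
\emph{If $S$ is active, convolution with $w_S$ is injective on finite signed measures. If $\nu$ is absolutely continuous on $\Delta$, then $\nu^S$ has no atoms.} Both sides of the identity equal $\int W_S(y\circ\ell)\,\nu(dy)$. Pairing the subsets that differ only in $i\in S$ gives $|W_S(y)|\leq2^dMy_i$. Hence $|w_S(u)|\leq2^dM\exp(\min_iu_i)$, which decays exponentially on $\R^S_0$. The Fourier transform of $w_S$ is therefore analytic, and if $S$ is active it is nonzero on a dense set. A measure that the convolution annihilates has a continuous Fourier transform that vanishes on this set, so it is zero. Finally, the level sets of $p_S$ are null in $\Delta$.

\emph{Fact 5. The zero set $\cN$ of a nonzero analytic function on $\Delta$ is null. It has a closed subset $\cN_0$, of Hausdorff dimension at most $d-3$, near each point outside of which $\cN$ is an analytic hypersurface. Removing $\cN_0$ from a connected open subset of $\Delta$ leaves it connected.} The first two statements follow from the stratification of analytic sets into locally finitely many analytic submanifolds \citep{bierstone}. The third holds for every closed set of codimension at least two.

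\subsection*{Responses to a rare test}

For a nonempty set $A'\subseteq A$ and any $c\in A$, let $Q_c^{A'}$ be the value of taking $c$ and then acting optimally within $A'$. Let $O_{A'}$ be the set of pairs $(\theta,\tau)$ at which the functions $Q_c^{A'}$, $c\in A'$, are distinct. Every pair belongs to some $O_{A'}$ with $Q^{A'}=Q$, since we can keep one action from each group whose values are identical. When we differentiate in parameters, we hold such an $A'$ fixed and omit the superscript. The space of $\theta$ has the product topology, and derivatives at endpoints are one-sided.

\begin{lemma}\label{lem:derivative}
\leavevmode
\begin{enumerate}
\item The set $O_{A'}$ is open. On it, $Q_c$ and each of its derivatives in $x$ are continuous in $(x,\theta,\tau)$, are Lipschitz in $\tau$ locally uniformly, and have jointly continuous partial derivatives in each $\theta_{aj}$. Along a continuously differentiable family $\tau(z)$ in this set, $Q_c$ is continuously differentiable in $(x,z)$.
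\item For each continuing action $a$ and each $c\in A$,
\begin{align}
\frac{\partial Q_c(x)}{\partial\theta_{aj}}&=\varepsilon2^{-j}\bigl[(T_j-\bar E_a)G\Psi_x\bigr](\one),\label{eq:derivative}\\
\Psi_x(\ell)&=1_{\{c=a\}}W^\circ(xB_a\circ\ell)+\int W^\circ(y\circ\ell)\,\rho_x(dy).\label{eq:response}
\end{align}
Here $\rho_x$ is a finite absolutely continuous measure on $\Delta$ that does not depend on $j$, and the integral is analytic in $x$ for every $\ell\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Bellman operator is a contraction and $W$ is Lipschitz in $x$. So $W$ is, in norm, locally Lipschitz in $\tau$ and in $\theta$ for the distance $\sum2^{-j}|\theta_{aj}-\tilde\theta_{aj}|$. With Fact~1, this gives the openness, continuity and Lipschitz statements.

Change one scalar parameter by $h$, and mark the changed objects with a superscript $h$. Let $\pi(x)$ be the first maximizer in $A'$ at $x$, and let $(\cL_\pi\varphi)(x)=(\cL_{\pi(x)}\varphi)(x)$. Define $f^h_c$ by $hf^h_c(x)=x\cdot(r^h_c-r_c)+((\cL^h_c-\cL_c)W^h)(x)$, so that $Q^h_c-Q_c=hf_c^h+\cL_c(W^h-W)$. Evaluating this at $\pi$ and at $\pi^h$ gives
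\[
hf^h_\pi+\cL_\pi(W^h-W)\leq W^h-W\leq hf^h_{\pi^h}+\cL_{\pi^h}(W^h-W).
\]
The operators are positive contractions, so $(W^h-W)/h$ lies between $\sum_k\cL_\pi^kf^h_\pi$ and $\sum_k\cL_{\pi^h}^kf^h_{\pi^h}$. The functions $f^h_c$ are uniformly bounded and converge pointwise to a limit $f_c$, because $GE_c^\theta W^h$ is uniformly Lipschitz and converges with its gradient on compact subsets of $C$. Ties within $A'$ form a null set by Fact~5, so $\pi^h\to\pi$ almost everywhere. By Fact~1 and induction on $k$, both series converge boundedly and almost everywhere to $\sum_k\cL_\pi^kf_\pi$. Fact~1 then gives
\begin{equation}\label{eq:envelope}
\partial Q_c=f_c+\cL_c\sum_{k\geq0}\cL_\pi^kf_\pi .
\end{equation}
The same convergence argument, applied along a sequence of parameters, shows that the right side is jointly continuous. For the parameter $\theta_{aj}$,
\[
f_c(x)=1_{\{c=a\}}\,\varepsilon2^{-j}\bigl[G(T_j-\bar E_a)W^\circ\bigr](xB_a),
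\]
where $W^\circ$ can replace $W$ because experiments fix linear functions. The difference quotients and their limits then all have the form $(G\varphi)(xB_c)$ with $\varphi$ uniformly bounded. By Fact~1, convergence and continuity extend to all derivatives in $x$. This proves (a).

For bounded measurable $\varphi$, let $\tilde\varphi(y)=1_{\{\pi(y)=a\}}\varphi(yB_a)$. The map $\varphi\mapsto(\cL_c\sum_k\cL_\pi^k\tilde\varphi)(x)$ is positive, linear and continuous under bounded pointwise convergence, so it is integration against a finite measure $\rho_x$ on $\Delta$. By Fact~1 and the invertibility of $B_a$, it is analytic in $x$ and vanishes when $\varphi=0$ almost everywhere. Substituting $f_c$ into \eqref{eq:envelope} and applying Fubini's theorem proves (b).
\end{proof}

We call the first term of \eqref{eq:response} the \emph{direct term}. An \emph{expression} is a finite sum
\[
\Phi(x)=x\cdot\beta+\sum_k\alpha_kQ_{c_k}(x\circ t_k;\tau_k),
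\]
with $\beta\in\R^d$, $\alpha_k\in\R$, $t_k\in C$ and types $\tau_k$. Its \emph{response} $\Psi^\Phi$ to a continuing action $a$ is the corresponding combination of the functions \eqref{eq:response}, evaluated at $x\circ t_k$. Equation \eqref{eq:derivative} holds with $\Phi$ and $\Psi^\Phi$ in place of $Q_c$ and $\Psi$.

A \emph{$(W,B)$-profile} is a family $\Psi_x(\ell)=W^\circ(xB\circ\ell)+\int W^\circ(y\circ\ell)\,\rho_x(dy)$ in which $\rho_x$ is a finite, signed, absolutely continuous measure on $\Delta$ and the integral is analytic in $x$. For $b\neq a$, the responses to $a$ of $Q_a(x\circ t)$ and of $(Q_a-Q_b)(x\circ t)$ are $(W,D_tB_a)$-profiles. A family $\Psi$ has \emph{finite rank} on a surface $\Gamma$ if one finite-dimensional space of analytic functions on $\Gamma$ contains $x\mapsto\Psi_x(\ell)$ for every $\ell\geq0$.

\begin{lemma}\label{lem:generic}
For almost every $\theta$, the following holds for every surface $\Gamma$, every expression $\Phi$ that vanishes on $\Gamma$, and the responses to every continuing action.
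\begin{enumerate}
\item Let an expression $H$ vanish on $\Gamma$ with $\nabla H\neq0$ there, and define $\lambda$ on $\Gamma$ by $\nabla\Phi=\lambda(x)\nabla H$. Then $\Psi^\Phi_x-\lambda(x)\Psi_x^H$ has finite rank on $\Gamma$.
\item If $\Gamma$ is tame, or if $\Phi\not\equiv0$ and $\nabla\Phi=0$ on $\Gamma$, then $\Psi^\Phi$ has finite rank on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: counting dimensions.} Let $H$ be an expression, a partial derivative of any order of an expression along $\Delta$, a polynomial, or a constant plus a logarithmic function as in the definition of tameness. The pairs $(H,\Phi)$ fall into countably many families, each indexed by a parameter $\zeta$ in a locally compact subset of some $\R^N$, and each with the regularity of Lemma~\ref{lem:derivative}(a). Fix a family. We claim that for almost every $\theta$, whenever $H=\Phi=0$, $\nabla H\neq0$ and $\nabla\Phi=\lambda\nabla H$ on a surface $\Gamma$, the analytic functions
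\begin{equation}\label{eq:span}
\frac{\partial\Phi}{\partial\theta_{aj}}-\lambda\,\frac{\partial H}{\partial\theta_{aj}}
\end{equation}
span a space $\cV$ of dimension at most $N$ on $\Gamma$.

Suppose that the dimension is larger, and let $k=N+1$. There are $k$ coordinates $\vartheta$ of $\theta$ and $k$ points of $\Gamma$ at which the corresponding functions \eqref{eq:span} form a nonsingular matrix. Moving the points slightly, we can take the $i$th to be a transversal crossing of $\Gamma$ by a line $x^i(s_i)$ through two rational points of $\Delta$. Then $(s,\theta,\zeta)$ solves the $2k$ equations
\[
H(x^i(s_i))=\Phi(x^i(s_i))=0,\qquad i=1,\dots,k.
\]
Their Jacobian in $(s,\vartheta)$ is nonsingular, as is seen by subtracting $\lambda(x^i(s_i))$ times each row for $H$ from the row for $\Phi$.

Fix the lines and the coordinates, for which there are countably many choices. Each solution with a nonsingular Jacobian has a compact product neighborhood on which the Jacobian is nearly constant and the equations are Lipschitz in $\zeta$. Two solutions in it that agree in the other coordinates of $\theta$ therefore satisfy $|\vartheta-\tilde\vartheta|\leq\mathrm{const}\cdot|\zeta-\tilde\zeta|$. For given values of those other coordinates, the values of $\vartheta$ that occur thus form a Lipschitz image of a subset of $\R^N$, which is null in $\R^{N+1}$. The solutions in the neighborhood project to a compact set of $\theta$, and this set is null by Fubini's theorem. Countably many such neighborhoods cover the nonsingular solutions, which proves the claim.

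\emph{Step 2: part (a).} Let $m$ be a finitely supported signed measure on $\Gamma$ that annihilates $\cV$, and let $\Psi=\sum_xm(x)[\Psi^\Phi_x-\lambda(x)\Psi^H_x]$. By \eqref{eq:derivative}, $(T_jG\Psi)(\one)$ is the same for every $j$. So $G\Psi$ is linear by Fact~3, and $\Psi$ is linear by Fact~1. Each $W^\circ$ vanishes on the coordinate axes, so $\Psi(e_i)=0$ for all $i$ and $\Psi=0$. For each $\ell$, the function $x\mapsto\Psi^\Phi_x(\ell)-\lambda(x)\Psi^H_x(\ell)$ is thus annihilated by every such $m$, and hence belongs to $\cV$.

\emph{Step 3: part (b).} If $\Gamma$ is tame, let $H$ be the logarithmic function less its value on $\Gamma$, or a nonzero polynomial of least degree, in affine coordinates on $\Delta$, that vanishes on $\Gamma$. Then $\nabla H\neq0$ on a piece of $\Gamma$, and $H$ does not depend on $\theta$. In the other case, not all derivatives of $\Phi$ vanish on $\Gamma$. So some derivative $H$ of $\Phi$ vanishes on $\Gamma$ and has $\nabla H\neq0$ on a piece, where $\lambda=0$. In both cases the second term of \eqref{eq:span} is zero. The functions $\partial\Phi/\partial\theta_{aj}$ span a finite-dimensional space on the piece, and so on $\Gamma$, and the argument of Step~2 applies to $\Psi^\Phi$.
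\end{proof}

From now on, $\theta$ has the property in Lemma~\ref{lem:generic}. This is the only null set that either theorem excludes.

\subsection*{The shape of switches}

\begin{lemma}\label{lem:rank}
If a $(W,B)$-profile has finite rank on a surface $\Gamma$, then $p_S(xB)$ is constant on $\Gamma$ for every set $S$ that is active for $W$.
\end{lemma}

\begin{proof}
Otherwise $p_S(xB)$ takes infinitely many values. Choose more points with distinct values than the rank. Some nonzero measure $m$ on these points has $\sum_xm(x)\Psi_x=0$. By Fact~4, $\nu=\sum_xm(x)(\delta_{xB}+\rho_x)$ has $\nu^S=0$, where $\delta_y$ is the unit mass at $y$. But $\nu^S$ has an atom of mass $m(x)g_S(xB)$ at each point $-p_S(xB)$, a contradiction.
\end{proof}

A \emph{switching surface} between $a$ and $b$ is a surface on which these are exactly the optimal actions and $\nabla(Q_a-Q_b)\neq0$. Let $\kappa_i(x)\in[0,2M]$ be the right partial derivative of $W$ in coordinate $i$ at $x\in C$ less the left one.

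\begin{lemma}\label{lem:shape}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item Every state belongs to an active set, and no $(W,B)$-profile has finite rank on a surface.
\item Let $a$ be continuing, let $b\neq a$, and let $Q_a=Q_b$ on a surface $\Gamma$. Then $\Gamma$ is not tame, $\nabla(Q_a-Q_b)$ is not identically zero on $\Gamma$, and no third action $c$ has $Q_c=Q_a$ throughout $\Gamma$. The functions $Q_c$, $c\in A$, are distinct.
\item If the principal takes a continuing action $a$ at one point of a connected open subset of $\Delta$ and a different action at another, the subset contains a switching surface between $a$ and some other action.
\item No $\kappa_i$ is identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (a).} If $i$ belongs to no active set, then $\partial_iW=W(e_i)$ everywhere. Each $Q_c$ with $c\in A^*$ equals $W$ on an open set, so by analyticity $\partial_iQ_c=W(e_i)$ everywhere. Differences between these functions then do not depend on $x_i$, contrary to Assumption~\ref{ass}(ii). So the active sets cover the $d\geq3$ states, and two different pairs of states each lie in an active set. If a profile had finite rank on $\Gamma$, Lemma~\ref{lem:rank} would make the ratio of the coordinates of $xB$ constant on $\Gamma$ for both pairs. The cone over $\Gamma$, which has dimension $d-1$, would lie in a subspace of dimension $d-2$.

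\emph{Part (b).} The response of $F=Q_a-Q_b$ to $a$ is a profile. By part (a) and Lemma~\ref{lem:generic}(b), $F$ vanishes on no tame surface. In particular $F\not\equiv0$, so the same two results show that $\nabla F$ is not identically zero on $\Gamma$. With Assumption~\ref{ass}(i), all the $Q_c$ are distinct. Suppose that $Q_c=Q_a=Q_b$ on $\Gamma$. If $b$ and $c$ were both terminal, $\Gamma$ would lie in a hyperplane and be tame. So, exchanging their names if necessary, let $c$ be continuing. Apply Lemma~\ref{lem:generic}(a) to $\Phi=Q_c-Q_b$ and $H=Q_a-Q_b$ on a piece where $\nabla H\neq0$. For the responses to $c$, only $\Psi^\Phi$ has a direct term, so $\Psi^\Phi-\lambda\Psi^H$ is a profile of finite rank on the piece. This contradicts part (a).

\emph{Part (c).} Apply Fact~5 to the product of the differences $Q_c-Q_{c'}$, $c\neq c'$. Outside $\cN$ the optimal action is unique and locally constant. Near a point of $\cN\setminus\cN_0$, the set $\cN$ has two sides, with one action taken on each. The given subset is connected after $\cN_0$ is removed, so at some such point in it $a$ is taken on one side and some $b\neq a$ on the other. There $Q_a=Q_b=W$ on a surface, and by part (b) a piece of it is a switching surface.

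\emph{Part (d).} Assumption~\ref{ass}(ii) gives a segment in $C$ parallel to $e_i$ with different actions taken at its ends, and all nearby translates share this property. By Fact~5 and Sard's theorem, almost every translate misses the cone over $\cN_0$ and crosses the cone over $\cN$ transversally, at finitely many points. At one crossing the action changes, from $c$ to $c'$ say. Near it, $W=\max\{Q_c,Q_{c'}\}$, and $F=Q_c-Q_{c'}$ vanishes on a hypersurface transversal to $e_i$. The gradient of $F$ is nonzero on a dense subset of this hypersurface, by part (b) or because $F$ is linear and nonzero. At such a point $\kappa_i=|\partial_iF|>0$.
\end{proof}

\subsection*{Comparing two types}

\begin{lemma}\label{lem:continue}
Let $\Gamma$ be a surface that is not tame, and let $U$ be a finite linear combination of functions $y\mapsto W_k(y\circ s_k)$, with value functions $W_k$ and $s_k\in C$. If, for some $B$, the function $x\mapsto U(xB\circ\ell)$ is analytic on $\Gamma$ for every $\ell\in C$, then $U$ is analytic on $C$.
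\end{lemma}

\begin{proof}
Each $W_k$ is a maximum of finitely many analytic functions, so $U$ agrees on a nonempty open cone with a function $U_0$ that is analytic on $C$. Let $Y$ be the interior of $\{U=U_0\}$. Fix $x,\tilde x\in\Gamma$ and $y\in Y$, and let $\ell=y/(xB)$. The function $v\mapsto(U-U_0)(vB\circ\ell)$ is analytic on $\Gamma$ and vanishes near $x$, so it vanishes at $\tilde x$. The open set $Y\circ(\tilde xB/xB)$ therefore lies in $Y$. Exchanging $x$ and $\tilde x$ shows that the two sets are equal.

The additive group $\{v\in\R^d:Y\circ e^v=Y\}$ thus contains $\R\one$ and all the differences $\log\tilde xB-\log xB$. The vector $\one$ and the tangent vectors of the map $x\mapsto\log xB$ on $\Gamma$ span $\R^d$, because a nonzero vector orthogonal to all of them would make $\Gamma$ tame. Add multiples of $\one$ to increments along $d-1$ curves whose tangents complete a basis. By the inverse function theorem, the group contains a neighborhood of zero. So it is $\R^d$, and $Y=C$.
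\end{proof}

\begin{lemma}\label{lem:match}
Let $W$ be the value function of a type that satisfies Assumption~\ref{ass}, and let $W'$ be any value function. Let $\Psi$ be a $(W,B)$-profile and $\Psi'$ a $(W',B')$-profile. Suppose that $\Psi'_x-\lambda(x)\Psi_x$ has finite rank on a surface $\Gamma$ that is not tame, where $\lambda$ is analytic and nowhere zero. Then $\lambda$ is constant, $B'=BD_s$ for some $s\in C$, and $y\mapsto W'(y\circ s)-\lambda W(y)$ is analytic on $C$.
\end{lemma}

\begin{proof}
\emph{Step 1: eliminating the value functions.} Let $\cV$ be the finite-dimensional space, and let $S$ be active for $W$. For a finitely supported measure $m$ that annihilates $\cV$, let
\[
\nu_m=\sum_xm(x)\lambda(x)(\delta_{xB}+\rho_x),\qquad\nu'_m=\sum_xm(x)(\delta_{xB'}+\rho'_x).
\]
Fact~4 gives $w_S*\nu_m^S=w'_S*\nu_m'^S$. For two such measures $m$ and $\tilde m$, both $w_S*\nu_m^S*\nu_{\tilde m}'^S$ and $w_S*\nu_{\tilde m}^S*\nu_m'^S$ therefore equal $w'_S*\nu_m'^S*\nu_{\tilde m}'^S$. Convolution with $w_S$ is injective, so
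\begin{equation}\label{eq:cross}
\nu_m^S*\nu_{\tilde m}'^S=\nu_{\tilde m}^S*\nu_m'^S .
\end{equation}
A convolution with an atomless measure is atomless, so the atoms of each side come from the point masses alone.

\emph{Step 2: matching atoms.} Choose $x^1,\dots,x^k\in\Gamma$ whose evaluations form a basis of the dual of $\cV$. For every $x\in\Gamma$, there is a measure $m_x$ that annihilates $\cV$ and equals $\delta_x$ less a combination of the $\delta_{x^i}$. Use $m=m_x$ and $\tilde m=m_y$ in \eqref{eq:cross}. Write $p(x)=-p_S(xB)$ and $p'(x)=-p_S(xB')$. Neither is constant on $\Gamma$, since $\Gamma$ lies in no hyperplane.

The left side of \eqref{eq:cross} has a term of mass $\lambda(x)g_S(xB)g_S(yB')\neq0$ at $p(x)+p'(y)$. The right side has a term of mass $\lambda(y)g_S(yB)g_S(xB')$ at $p(y)+p'(x)$. Each of the finitely many other point masses, on either side, has a location that is analytic in $(x,y)$ and depends on at most one of $x$ and $y$. Such a location is not identically $p(x)+p'(y)$, so all of them differ from it on a dense subset of the connected manifold $\Gamma\times\Gamma$. On that subset the two named terms must have the same location and the same mass, and by continuity they do so everywhere. Hence $p'-p$ and $g_S(xB')/[\lambda(x)g_S(xB)]$ are constant on $\Gamma$. So there are constants $\alpha_i\neq0$ with
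\begin{equation}\label{eq:columns}
(xB')_i=\alpha_i\,\lambda(x)\,(xB)_i\qquad\text{on }\Gamma
\end{equation}
for $i\in S$. By Lemma~\ref{lem:shape}(a), this holds for every state $i$.

\emph{Step 3: conclusion.} For $i\neq j$, the homogeneous polynomial $\alpha_j(xB')_i(xB)_j-\alpha_i(xB')_j(xB)_i$ vanishes on $\Gamma$. It is therefore zero, as $\Gamma$ is not tame. The linear form $(xB)_i$ does not divide $(xB)_j$, so it divides $(xB')_i$. Thus $B'=BD_s$ with $s\in C$, and $\lambda$ is constant by \eqref{eq:columns}. Let $U(y)=W'(y\circ s)-\lambda W(y)$. For each $\ell$, the function $U(xB\circ\ell)$ differs from $\Psi'_x(\ell)-\lambda\Psi_x(\ell)$ by two integrals and a linear term, all analytic in $x$. So it is analytic on $\Gamma$, and Lemma~\ref{lem:continue} applies.
\end{proof}

The last lemma shows that reweighting the states cannot carry one of the principal's switches onto another. It is what separates the prior from the transitions.

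\begin{lemma}\label{lem:copies}
Let Assumption~\ref{ass} hold, and let $s,u\in C$ and $\lambda\in\R$.
\begin{enumerate}
\item If $y\mapsto W(y\circ s)-\lambda W(y)$ is analytic on $C$, then $s=\lambda\one$.
\item Let $\Gamma$ be a switching surface between a continuing action $a$ and an action $b$. If $W$ fails to be differentiable at $x\circ u$ for every $x\in\Gamma$, then $u$ is a multiple of $\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (a).} The jumps in the partial derivatives cancel, so $s_i\kappa_i(y\circ s)=\lambda\kappa_i(y)$ for all $y\in C$. The function $\kappa_i$ is nonnegative and bounded, and it is not identically zero by Lemma~\ref{lem:shape}(d). So $\lambda>0$, and taking suprema over $y$ gives $s_i=\lambda$.

\emph{Part (b).} At least two actions are optimal at each $x\circ u$. By analyticity, there are $c\neq c'$ for which $\Phi(x)=(Q_c-Q_{c'})(x\circ u)$ vanishes on all of $\Gamma$. One of $c$ and $c'$ is continuing, since $\Gamma$ is not tame. Lemma~\ref{lem:shape}(b), applied to the normalization of $\Gamma\circ u$, lets us pass to a piece on which $\nabla\Phi\neq0$. With $H=Q_a-Q_b$, Lemma~\ref{lem:generic}(a) shows that, for the responses to $a$, the family $\Psi^\Phi-\lambda\Psi^H$ has finite rank, where $\lambda$ is analytic and nowhere zero.

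If $a\notin\{c,c'\}$, then $\Psi^\Phi$ has no direct term and is analytic in $x$. So $W(xB_a\circ\ell)$ is analytic on the piece for every $\ell$. Lemma~\ref{lem:continue} makes $W$ analytic, contrary to Lemma~\ref{lem:shape}(d). We can therefore take $c=a$, and $\Psi^\Phi$ is a $(W,D_uB_a)$-profile. Lemma~\ref{lem:match} gives $D_uB_a=B_aD_s$, with $\lambda$ constant and $W(y\circ s)-\lambda W(y)$ analytic. By part (a), $s=\lambda\one$, and so $u=\lambda\one$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We prove the conclusion under a weaker hypothesis, which Step~1 derives from alignment:
\begin{equation}\label{eq:weak}
\text{in each case of $X$ some action is optimal for both types, and $W'$ is not linear.}
\end{equation}
Let $t=\mu'/\mu$, so that $\tau'$ holds the belief $x\circ t$ when the principal holds $x$. Write $\hat W(x)=W'(x\circ t)$ and $\hat Q_c(x)=Q'_c(x\circ t)$, and identify $X$ with the set of the principal's normalized beliefs in its cases.

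\emph{Step 1: a common switch.} By Lemma~\ref{lem:shape}, $X$ contains a switching surface $\Gamma$ between a continuing action $a$ and an action $b$, and $\Gamma$ is not tame. Let $F=Q_a-Q_b$ and $\hat F=\hat Q_a-\hat Q_b$. Near $\Gamma$, the principal takes $a$ where $F>0$ and $b$ where $F<0$, so $\hat W$ equals $\hat Q_a$ on the first side and $\hat Q_b$ on the second. Hence $\hat F=0$ and $\nabla\hat F=\lambda(x)\nabla F$ on $\Gamma$, with $\lambda$ analytic and nonnegative.

If $W'$ were linear, $\hat F$ would be linear, and so zero, because $\Gamma$ is not tame. Then $b$ would be optimal for $\tau'$ where the principal takes $a$. Thus alignment implies \eqref{eq:weak}.

By Lemma~\ref{lem:generic}(a), $\Psi^{\hat F}-\lambda\Psi^F$ has finite rank on $\Gamma$, where the responses are to $a$. These responses are a $(W',D_tB'_a)$-profile and a $(W,B_a)$-profile. Some set is active for $W'$, since $W'$ is not linear. If $\lambda$ were identically zero, Lemma~\ref{lem:rank} would therefore put $\Gamma$ in a hyperplane. So we can replace $\Gamma$ by a piece on which $\lambda>0$. By Lemma~\ref{lem:match}, $\lambda$ is constant and, for some $s\in C$,
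\begin{equation}\label{eq:matched}
D_tB'_a=B_aD_s,\qquad U(y)=W'(y\circ s)-\lambda W(y)\ \text{ is analytic on }C.
\end{equation}

\emph{Step 2: the value functions agree.} Across $\Gamma$, the gradient of $W$ jumps by $\nabla F$ and that of $\hat W$ by $\lambda\nabla F$. So $W'$ is not differentiable at $x\circ t$ for $x\in\Gamma$, and by \eqref{eq:matched}, $W$ is not differentiable at $x\circ t/s$. By Lemma~\ref{lem:copies}(b), $s=\alpha t$ for a number $\alpha>0$. Then $U=\alpha\hat W-\lambda W$, whose gradient jumps by $(\alpha-1)\lambda\nabla F$ across $\Gamma$. Since $U$ is analytic, $\alpha=1$.

Thus $D_tB'_a=B_aD_t$, which gives $\hat Q_a(x)=x\cdot(t\circ r'_a)+(\cL_a\hat W)(x)$. On the side of $\Gamma$ where $a$ is optimal for both types,
\[
U(x)=x\cdot(t\circ r'_a-\lambda r_a)+(\cL_aU)(x).
\]
Both sides are analytic on $C$, so the equation holds on all of $C$. It has one bounded solution, because $\cL_a$ is a contraction, and $x\cdot\beta$ is a solution for $\beta=(I-B_a)^{-1}(t\circ r'_a-\lambda r_a)$. Hence
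\begin{equation}\label{eq:values}
\hat W(x)=\lambda W(x)+x\cdot\beta\qquad\text{for every }x\in C.
\end{equation}

\emph{Step 3: the other actions.} Let $c\in A^*$. On a nonempty open subset of the region in which the principal takes $c$, some fixed action $c'$ is optimal for $\tau'$. If the principal takes $c$ in $X$, we can and do choose $c'=c$. By \eqref{eq:values} and analyticity, the expression
\[
\Phi(x)=\hat Q_{c'}(x)-\lambda Q_c(x)-x\cdot\beta
\]
vanishes on $C$. By Lemma~\ref{lem:generic}(a) with $H=F$, its response to each continuing action has finite rank on $\Gamma$.

Suppose that $c\neq c'$ and that one of the two is continuing. The response to that action has exactly one direct term, which must then be analytic on $\Gamma$ for every $\ell$. Lemma~\ref{lem:continue} makes $W$ or $W'$ analytic, although both have kinks. So either $c=c'$ or both are terminal.

If $c=c'$ is continuing, apply Lemma~\ref{lem:match} to the response to $c$. It gives $\tilde s\in C$ with $D_tB'_c=B_cD_{\tilde s}$ and $W'(y\circ\tilde s)-\lambda W(y)$ analytic. By \eqref{eq:values}, $W(y\circ\tilde s/t)-W(y)$ is analytic, so $\tilde s=t$ by Lemma~\ref{lem:copies}(a). Therefore
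\[
\hat Q_c(x)=x\cdot(t\circ r'_c)+\lambda(\cL_cW)(x)+x\cdot B_c\beta,
\]
and $\Phi=0$ reads $t\circ r'_c=\lambda r_c+\beta-B_c\beta$.

If both are terminal, $\Phi=0$ reads $t\circ r'_{c'}=\lambda r_c+\beta$. By Assumption~\ref{ass}(i), the map $c\mapsto c'$ is injective on the terminal actions of $A^*$. It fixes those taken in $X$, so it extends to a permutation of the terminal actions that moves only the others. This is the renaming, and \eqref{eq:equiv} holds on $A^*$.

\emph{Step 4: patience and the prior.} For a continuing $c\in A^*$, applying $D_tB'_c=B_cD_t$ to $\one$ gives $\gamma't=\gamma P_ct$. Each coordinate of $P_ct$ is an average of those of $t$. The largest coordinate of $t$ therefore gives $\gamma'\leq\gamma$, and the smallest gives $\gamma'\geq\gamma$. So $\gamma'=\gamma$ and $P_ct=t$, which completes part (a). Under either hypothesis of part (b), $t$ is constant, and then $t=\one$ because $\mu$ and $\mu'$ both sum to one.
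\end{proof}

\subsection*{Proof of Theorem~\ref{thm:finite}}

\begin{proof}
We regard action values as functions of the case $\ell$, the parameter $z$ and the environment. They are jointly continuous, by Fact~2 and because moving the environment by $\delta$ moves the fixed point of \eqref{eq:bellman} by at most $M\delta/(1-\gamma)$. In $\cE^\theta$ they are continuously differentiable in $(\ell,z)$, by Lemmas~\ref{lem:derivative}(a) and~\ref{lem:shape}(b).

\emph{Step 1: the set $Z_0$.} In $\cE^\theta$, call $\ell\in X$ \emph{simple} for $z$ if exactly two actions are optimal and the difference $F$ of their values has $\nabla_\ell F\neq0$. Let $k(z)$ be the dimension of the span of the vectors $\nabla_zF$ at simple cases. By the implicit function theorem, simple cases persist and move continuously when $z$ changes slightly, so $k$ is lower semicontinuous. It is also bounded and integer-valued, so the set $Z_0$ on which it is locally constant is open and dense.

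We claim that $k=N$ on $Z_0$. Suppose that $k<N$ near $z_0\in Z_0$. A line through a simple case that is transversal to $\{F=0\}$ meets this set at a position that is continuously differentiable in $z$, with a gradient that is a nonzero multiple of $\nabla_zF$. Choose $k$ such positions with independent gradients at $z_0$. These gradients remain a basis of the span for $z$ near $z_0$. Since $k<N$, there is a continuously differentiable curve $z(h)$ through $z_0$, with nonzero velocity, along which all $k$ positions are constant. Its velocity is orthogonal to $\nabla_zF$ at every case that is simple for $z(h)$.

By Lemma~\ref{lem:shape}(c), some case that is simple for $z_0$ involves a continuing action. In a small box around it, and for $z$ near $z_0$, the two actions are separated by a continuously differentiable graph that consists of simple cases. Each point of the graph has zero velocity along $z(h)$, so the graph does not move. For small $h$, the type $\tau(z(h))$ therefore makes the decisions of $\tau(z_0)$ on the box. By continuity, it also does so on a small ball for each terminal action, chosen where $\tau(z_0)$ takes that action. Theorem~\ref{thm:main}, applied to the union of the box and the balls, makes the two types equivalent on $A$. This contradicts the definition of a specification.

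\emph{Step 2: nearby parameters.} Let $z_0\in Z_0$. Choose simple cases $\ell_1,\dots,\ell_N$, with differences $F_1,\dots,F_N$, whose gradients $v_j=\nabla_zF_j(\ell_j,z_0)$ form a basis. Choose $b>0$ with $\max_j|v_j\cdot h|\geq b|h|$ for all $h\in\R^N$.

By Fact~2, adding one fixed multiple of $\sum_iz_i^2$ makes every action value convex in $z$ near $z_0$, in every case and every environment. We use the following result \citep[Theorem~24.5]{rockafellar}. If finite convex functions $f_k$ converge pointwise on an open convex set to a function $f$ that is differentiable at $z_0$, and $z_k\to z_0$, then any subgradients of $f_k$ at $z_k$ converge to $\nabla f(z_0)$. For $(\ell,z,\cE)$ near $(\ell_j,z_0,\cE^\theta)$, all subgradients of the convexified action values are therefore as close as we wish to their gradients at that point. Integrating from $z_0$ to $z$ and subtracting, we obtain boxes $X_j\subseteq X$ around $\ell_j$ and numbers $\delta,\delta_1>0$ such that
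\begin{equation}\label{eq:linear}
\bigl|F_j(\ell,z)-F_j(\ell,z_0)-v_j\cdot(z-z_0)\bigr|\leq\tfrac b2|z-z_0|
\end{equation}
for $\ell\in X_j$ and $|z-z_0|\leq\delta_1$, in every environment within $\delta$ of $\cE^\theta$.

Choose the boxes small, and narrow in the directions tangent to $\{F_j=0\}$, and then reduce $\delta$. There is then $\eta_0>0$ such that, in all these environments, only the two actions of $F_j$ can be optimal for the principal on $X_j$, and $F_j(\cdot,z_0)$ exceeds $\eta_0$ on one face of $X_j$ and is below $-\eta_0$ on the opposite face. The function $F_j(\cdot,z_0)$ is uniformly Lipschitz. So for $0<\eta\leq\eta_0$, each of the $2N$ sets
\[
\{\ell\in X_j:0<F_j(\ell,z_0)\leq\eta\},\qquad\{\ell\in X_j:-\eta\leq F_j(\ell,z_0)<0\}
\]
meets every segment joining these faces in a set whose length is at least a fixed multiple of $\eta$. Each therefore has probability at least $c_1\eta$ for some fixed $c_1>0$. Suppose that $|z-z_0|\leq\delta_1$ and that the principal's action is optimal for $\tau(z)$ at one case in each of the sets. Then \eqref{eq:linear} gives $|v_j\cdot(z-z_0)|\leq\eta+\frac b2|z-z_0|$ for every $j$, and hence $|z-z_0|\leq2\eta/b$.

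\emph{Step 3: distant parameters.} Let $z\in K$ with $|z-z_0|\geq\delta_1$. In $\cE^\theta$, the value function of $\tau(z)$ is not linear, by Lemma~\ref{lem:shape}(d), and $\tau(z)$ is not equivalent to $\tau(z_0)$. Since Theorem~\ref{thm:main} holds under \eqref{eq:weak}, the two types have no optimal action in common in some case of $X$. This remains so for nearby cases, parameters and environments. By compactness, after $\delta$ is reduced, there are finitely many balls in $X$ such that each of these parameters shares no optimal action with the principal anywhere in one of the balls.

\emph{Step 4: conclusion.} An aligned $z\in K$ satisfies $|z-z_0|<\delta_1$ by Step~3, and so $|z-z_0|\leq2\eta/b$ for every $\eta\in(0,\eta_0]$ by Step~2. This proves (a). For (b), $R_n\leq2\eta/b$ whenever the sample meets each ball of Step~3 and each set of Step~2. After $c_1$ is reduced, each ball has probability at least $c_1\eta_0$. So $\Pr(R_n>2\eta/b)\leq c_2e^{-c_1\eta n}$ for $0<\eta\leq\eta_0$, where $c_2$ is the number of balls and sets. As $R_n$ is at most the diameter of $K$, integrating this bound gives $\E R_n\leq c/n$.
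\end{proof}

\subsection*{Proof of Proposition~\ref{prop:capability}}

\begin{proof}
\emph{Part (a).} Fix a case and a plan, and mark the objects of the second type with primes. By \eqref{eq:equiv} and induction, $x'_k=x_k\circ t$ for every $k$. The conditional mean of $x_{k+1}$ is $x_kB_{a_k}$, so
\[
J'=\E\sum_kx_k\cdot(\lambda r_{a_k}+\beta-B_{a_k}\beta)=\lambda J+\sum_k\E\,(x_k-x_{k+1})\cdot\beta=\lambda J+x_0\cdot\beta,
\]
where the series converge because $\E|x_k|\leq\gamma^k|x_0|$. Neither $x_0$ nor $x'_0$ depends on the plan, so the two rankings coincide.

\emph{Part (b).} By Fact~2 and the compactness of $K$, there is $c_3$ with $|J(z)-J(z_0)|\leq c_3|z-z_0|$ for all $z\in K$, all plans and all cases. A plan that maximizes $J(z)$ on a set therefore comes within $2c_3|z-z_0|$ of the supremum of $J(z_0)$ on it. Dividing by $|\mu\circ\ell|\geq\min_i\mu_i$ gives the bound.
\end{proof}

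\end{document}
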